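\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sym}{\mathbb{S}_d}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Convex Regularization for Extensive-Rank Matrix Sensing: Fundamental Limit and Optimal Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
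We consider the estimation of a rotationally invariant $d\times d$ symmetric matrix from noisy Gaussian linear measurements, whose number is proportional to $d^2$. The rank may be proportional to $d$. We determine the smallest asymptotic error that penalized least squares can achieve with any convex penalty. The result holds at every sampling ratio and allows the tuning parameter to depend on the data. The limit is given by a convex program over scalar functions, and it is approached by penalties of the form $\tr\varphi(B)$. It equals the error predicted by Bayes state evolution if and only if a free convolution of the signal's spectral law has a convex logarithmic potential on its support. For Wishart signals of width ratio $\kappa$, we solve this criterion in closed form. Convexity costs nothing when $\kappa\ge1$. When $\kappa<1$, it costs nothing exactly when the effective noise variance is at least $(1-\sqrt\kappa)(1+\kappa^{1/4})^2/\kappa^2$.
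\end{abstract}

\section{Introduction}

\subsection{Motivation and Problem Setup}
Let $\Sym$ be the space of real symmetric $d\times d$ matrices, with inner product $\ip AB=\tr(AB)/d$ and dimension $p=d(d+1)/2$. In matrix sensing, an unknown $S\in\Sym$ is observed through
\begin{equation}\label{eq:model}
y_i=\ip{X_i}{S}+\sigma z_i,\qquad i=1,\dots,n,
\end{equation}
where the $X_i$ are standard Gaussian vectors of the Euclidean space $\Sym$ and the $z_i$ are $\mathcal N(0,1)$. The standard estimators have the form
\begin{equation}\label{eq:est}
\widehat B_f\in\arg\min_{B\in\Sym}\ \tfrac12\ell(B)^2+f(B),\qquad
\ell(B)^2=\frac1n\sum_{i=1}^n\big(y_i-\ip{X_i}{B}\big)^2,
\end{equation}
with $f$ convex. The best known choice of $f$ is the nuclear norm \cite{RFP}.

The regime in which $n$ is proportional to $d^2$ and the rank is proportional to $d$ has received much recent attention. One reason is that it describes two-layer networks with quadratic activation and extensive width, for which $S$ is a Wishart matrix. Both the Bayes-optimal error \cite{MTMKZ,XMZK} and the error of nuclear-norm-type penalties \cite{ETZK} have been computed in this regime, and in general they differ. These computations do not tell us whether the difference is due to the particular penalty or to convexity itself. Two questions therefore remain:
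\begin{enumerate}
\item How small can the error of \eqref{eq:est} be when $f$ ranges over all convex functions, and which penalties achieve it?
\item For which signals does the best convex penalty match the Bayesian benchmark?
\end{enumerate}
For vectors with independent coordinates, such questions are addressed in \cite{CM,HuLu}. Those results do not apply here. The entries of $S$ are dependent, the noise rotates its eigenvectors, and a general convex $f$ need not be a function of the eigenvalues.

\subsection{Main Contributions}

\subsubsection{Asymptotic separability}
In the associated denoising problem, every proximal map on $\Sym$ is asymptotically matched or beaten by a map that applies one non-decreasing 1-Lipschitz function to each eigenvalue (Proposition~\ref{prop:sep}). The two maps have the same limiting degrees of freedom.

\subsubsection{The fundamental limit}
We find the smallest limiting mean square error (MSE) of \eqref{eq:est} and construct penalties that approach it (Theorems~\ref{thm:char} and~\ref{thm:limit}). The lower bound is uniform over all closed convex penalties and over the whole regularization path. It assumes no invariance, smoothness, growth or width condition.

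\subsubsection{The price of convexity}
We give a necessary and sufficient condition for this limit to equal the Bayesian benchmark (Theorem~\ref{thm:bayes}). For Wishart signals, the condition is an explicit phase boundary (Theorem~\ref{thm:wishart}).

\subsection{Related Work}

\subsubsection{Exact asymptotics for matrix sensing}
The phase transition of the nuclear norm is described in \cite{DGM,ALMT}. The optimal rotation-invariant denoiser at extensive rank was derived in \cite{BABP}. It is combined with approximate message passing (AMP) in \cite{MTMKZ}, and a formula for the Bayes risk is proved in \cite{XMZK}. The paper \cite{ETZK} analyzes weight decay in quadratic networks by reducing it to a nuclear norm penalty. To our knowledge, the optimum over all convex penalties has not been determined before.

\subsubsection{Optimal convex estimation of vectors}
The optimization of exact risk formulas over losses and penalties goes back to \cite{BBEY,AG}. The closest work to ours is by Celentano and Montanari \cite{CM}. For i.i.d.\ priors, they bound the risk of convex penalties from below under a width condition on the penalty. They also show that the gap to Bayes AMP is governed by log-concavity of the prior convolved with a Gaussian. Theorem~\ref{thm:bayes} is the free-probability counterpart of that criterion.

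Hu and Lu \cite{HuLu} prove that the proximal map of the sorted $\ell_1$ norm is asymptotically separable, and Celentano \cite{Cel} extends this to symmetric penalties. From \cite{HuLu} we take two devices. One is to represent a permutation-equivariant proximal map by a monotone 1-Lipschitz interpolant. The other is to optimize over that scalar function and then recover the penalty from it.

\subsubsection{Tools}
We use Gordon's inequality and its convex version \cite{Gor,TOH}, Stein's formula for spectral estimators \cite{CST}, and Biane's description of free convolution with a semicircle law \cite{Bia}. Our lower bound passes through least squares constrained to sublevel sets of $f$. The relation between constrained least squares and projection of a Gaussian vector is developed in \cite{Cha,Han}.

\subsection{Notations}
We write $\|A\|^2=\ip AA$ for matrices and $|v|$ for the Euclidean norm of a vector. For $h:\R\to\R$, the matrix $h(Y)$ is obtained by applying $h$ to the eigenvalues of $Y$. The projection onto a closed convex set $K$ is $\Pi_K$, and $x_+=\max(x,0)$. We let $G=X/\sqrt p$, where $X$ is a standard Gaussian vector of $\Sym$. Thus $G$ is a GOE matrix with $\E\|G\|^2=1$. Finally,
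\[
\cI=\{h:\R\to\R\ :\ 0\le h(x)-h(y)\le x-y\ \text{ for all } x\ge y\}.
\]

If \eqref{eq:est} has several minimizers, $\widehat B_f$ is the one of least norm. If it has none, its error is $+\infty$.

\subsection{Asymptotic Setting}
We let $d\to\infty$ under the following assumptions.
\begin{itemize}
\item[(A.1)] $n/p\to\delta\in(0,\infty)$, and $\sigma>0$ is fixed.
\item[(A.2)] $S=O\Lambda O^\top$ with $O$ Haar orthogonal. The diagonal matrices $\Lambda$ are deterministic and bounded in operator norm, and their spectral distributions converge to a law $\mu$.
\item[(A.3)] $O$, $G$, the $X_i$ and the $z_i$ are independent.
\end{itemize}
The penalty may depend on $d$, $n$, $\sigma$ and $\Lambda$. Random spectra that satisfy (A.2) almost surely are covered by conditioning.

\subsection{Paper Outline}
Section~\ref{sec:den} treats the denoising problem. Section~\ref{sec:char} computes the error of spectral penalties. Section~\ref{sec:lim} states the fundamental limit and compares it with the Bayesian benchmark. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} lists some remaining questions.

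\section{Matrix Denoising and Asymptotic Separability}\label{sec:den}

Consider the observation $Y=S+\sqrt t\,G$. Its spectral distribution converges in probability to $\mu_t$, the free convolution of $\mu$ with the semicircle law of variance $t$. This law has compact support and a continuous density. For $h\in\cI$, define
\begin{align}
\cD_t(h)&=\iint\frac{h(x)-h(y)}{x-y}\,d\mu_t(x)\,d\mu_t(y),\label{eq:D}\\
\cR_t(h)&=\int\big(h(x)-x\big)^2d\mu_t(x)+2t\,\cD_t(h)-t.\label{eq:R}
\end{align}
These are the limiting degrees of freedom and the limiting risk of $h(Y)$. A map $T:\Sym\to\Sym$ is called monotone if $\ip{T(Y)-T(Y')}{Y-Y'}\ge0$ for all $Y,Y'$. Proximal maps, including projections, are monotone and 1-Lipschitz.

\begin{prop}\label{prop:sep}
(a) For $h\in\cI$ and $t>0$, in probability,
\[
\|h(Y)-S\|^2\to\cR_t(h),\qquad \ip{G}{h(Y)-S}\to\sqrt t\,\cD_t(h).
\]
(b) Let $T_d$ be monotone 1-Lipschitz maps with $\sup_d\|T_d(0)\|<\infty$. Let $t_d\to t>0$ and $Y=S+\sqrt{t_d}\,G$. Then there is $h\in\cI$ such that, along a subsequence,
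\[
\cR_t(h)\le\liminf\E\|T_d(Y)-S\|^2,\qquad \E\ip{G}{T_d(Y)}\to\sqrt t\,\cD_t(h).
\]
\end{prop}

Conversely, every $h\in\cI$ comes from a convex penalty. Let $H$ be a primitive of $h$, let $H^*$ be its convex conjugate, and put
\begin{equation}\label{eq:pen}
\varphi_h(b)=H^*(b)-b^2/2,\qquad F_h(B)=\tfrac1d\tr\varphi_h(B).
\end{equation}
Since $H'$ is 1-Lipschitz, $\varphi_h$ is convex. Its proximal map is $h$, and it is finite everywhere if $h$ maps onto $\R$. By \cite{Dav,Lew}, $F_h$ is closed and convex, and its proximal map is $Y\mapsto h(Y)$. That is,
\begin{equation}\label{eq:subgrad}
Y-h(Y)\in\partial F_h\big(h(Y)\big).
\end{equation}

The risk $\cR_t$ can be written as a squared distance. Let $g_t(z)=\int(z-x)^{-1}d\mu_t(x)$ for $\operatorname{Im}z>0$. This function extends continuously to the real line. For real $x$, define
\[
u_t(x)=\operatorname{Re}g_t(x),\qquad \xi_t(x)=x-2t\,u_t(x),\qquad \cM(t)=t-4t^2\int u_t^2\,d\mu_t .
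\]
The function $u_t$ is the derivative of the logarithmic potential $\int\log|x-y|\,d\mu_t(y)$. The function $\xi_t$ is the denoiser of \cite{BABP}.

\begin{prop}\label{prop:dist}
The function $\xi_t$ is non-decreasing. The functions $u_t(x)$ and $\cM(t)$ are continuous in $(t,x)\in(0,\infty)\times\R$. For $h\in\cI$,
\begin{equation}\label{eq:dist}
\cD_t(h)=2\int h\,u_t\,d\mu_t,\qquad \cR_t(h)=\cM(t)+\int(h-\xi_t)^2d\mu_t .
\end{equation}
If $h=\xi_t$ on $\supp\mu_t$, then $\cD_t(h)=\cM(t)/t$.
\end{prop}

\begin{example}[Nuclear norm]
Soft thresholding at level $a$ corresponds to $\varphi_h(b)=a|b|$, up to a constant. The function $h(x)=(x-a)_+$ corresponds to the trace penalty on the positive semidefinite cone.
\end{example}

\begin{example}[Semicircular signal]
If $\mu$ is the semicircle law of variance $a$, then $\xi_t(x)=ax/(a+t)$ on $\supp\mu_t$. This function lies in $\cI$ and corresponds to a ridge penalty.
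\end{example}

\section{Asymptotic Characterization of Spectral Penalties}\label{sec:char}

We now return to the sensing model \eqref{eq:model}. The next result turns a scalar function $h$ into an estimator with a known error.

\begin{thm}\label{thm:char}
Assume (A.1)--(A.3). Let $t>0$, and let $h\in\cI$ map onto $\R$. Suppose that
\begin{equation}\label{eq:fp}
\cR_t(h)=\delta t-\sigma^2,\qquad \cD_t(h)<\delta .
\end{equation}
Take $f=\big(1-\cD_t(h)/\delta\big)F_h$. Then \eqref{eq:est} has a minimizer with probability tending to one. Uniformly over its minimizers, $\|\widehat B_f-S\|^2\to\delta t-\sigma^2$ in probability.
\end{thm}

\section{Fundamental Limit and Optimal Regularization}\label{sec:lim}

\subsection{The Minimum MSE}
Define
\begin{equation}\label{eq:A}
\cA=\big\{t>0:\ \text{some } h\in\cI \text{ has } \cR_t(h)\le\delta t-\sigma^2 \text{ and } \cD_t(h)<\delta\big\},
\end{equation}
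and put $t_*=\inf\cA$ and $\mathsf{MSE}_*=\delta t_*-\sigma^2$. The choice $h=0$ shows that $\cA$ is nonempty. By \eqref{eq:dist}, testing whether $t\in\cA$ is a convex quadratic problem: one approximates $\xi_t$ within $\cI$ under one linear constraint. The constraint is automatic when $\delta>1$.

\begin{thm}\label{thm:limit}
Assume (A.1)--(A.3).

(a) For every $\varepsilon>0$,
\[
\sup_f\ \Prob\Big(\inf_{\lambda>0}\|\widehat B_{\lambda f}-S\|^2\le\mathsf{MSE}_*-\varepsilon\Big)\longrightarrow0,
\]
where the supremum is over all closed proper convex $f:\Sym\to\R\cup\{+\infty\}$.

(b) For every $t\in\cA$ there is a convex $\varphi:\R\to\R$, independent of $d$, such that the penalty $f(B)=\tr\varphi(B)/d$ gives $\|\widehat B_f-S\|^2\to\delta t-\sigma^2$ in probability.

Hence $\mathsf{MSE}_*$ is the infimum of the limiting errors of convex penalized least squares.
\end{thm}

\begin{rem}
The infimum over $\lambda$ is inside the probability, so (a) covers cross-validation and even tuning with knowledge of $S$. Some rule for ties is needed in (a). For $f=0$ and $\delta<1$, the minimizers form an affine space, and choosing the point nearest to $S$ would not define an estimator.
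\end{rem}

\subsection{When Is Convex Regularization Optimal?}
Let
\[
t_B=\sup\{t>0:\ \cM(t)\ge\delta t-\sigma^2\},\qquad \mathsf{MSE}_B=\delta t_B-\sigma^2 .
\]
The set is nonempty because $|g_t|\le t^{-1/2}$, and it is bounded because $\cM(t)\le\cR_t(0)=\int x^2d\mu$. By continuity, $t_B$ is the largest fixed point of $t\mapsto(\sigma^2+\cM(t))/\delta$.

This map is the state evolution of Bayes AMP \cite{MTMKZ}. When its fixed point is unique, $\mathsf{MSE}_B$ is the value given by the Bayes risk formula of \cite{XMZK}. These interpretations are not used in our proofs.

\begin{thm}\label{thm:bayes}
We have $\mathsf{MSE}_*\ge\mathsf{MSE}_B$. Equality holds if and only if $u_{t_B}$ is non-decreasing on $\supp\mu_{t_B}$. In that case the infimum is attained by $f(B)=\tr\varphi(B)/d$, for a convex $\varphi$ such that
\begin{equation}\label{eq:optpen}
\frac{2\sigma^2}{\delta}\,u_{t_B}(x)\in\partial\varphi\big(\xi_{t_B}(x)\big),\qquad x\in\supp\mu_{t_B}.
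\end{equation}
\end{thm}

\begin{rem}
The function $u_t$ strictly decreases across any gap in $\supp\mu_t$. So the condition says that the support is an interval on which the logarithmic potential is convex. In particular, convex regularization is strictly suboptimal whenever the signal eigenvalues form a separate bulk at noise level $t_B$.
\end{rem}

\subsection{Wishart Signals}
Let $S=k^{-1}\sum_{j=1}^k w_jw_j^\top$, where the $w_j$ are independent $\mathcal N(0,I_d)$ vectors and $k/d\to\kappa\in(0,\infty)$. Define
\begin{equation}\label{eq:tc}
t_c(\kappa)=\frac{(1-\sqrt\kappa)_+\,(1+\kappa^{1/4})^2}{\kappa^2}.
\end{equation}

\begin{thm}\label{thm:wishart}
For Wishart signals, $u_t$ is non-decreasing on $\supp\mu_t$ if and only if $t\ge t_c(\kappa)$. Consequently:

(a) If $\kappa\ge1$, the fixed point $t_B$ is unique and $\mathsf{MSE}_*=\mathsf{MSE}_B$ for all $\delta$ and $\sigma$.

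(b) If $\kappa<1$, then $\mathsf{MSE}_*=\mathsf{MSE}_B$ if and only if
\[
\delta\le\frac{\sigma^2+\cM(t_c)}{t_c}.
\]
\end{thm}

Thus, for a rank-deficient Wishart signal, a suitable convex penalty matches the benchmark when data are scarce. Beyond one critical sampling ratio, every convex penalty falls short of it.

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Asymptotic Separability}
We prove Proposition~\ref{prop:sep}, starting with (b).

\subsubsection{Reduction to eigenvalues}
Define the Haar average $\bar T(Y)=\int U^\top T_d(UYU^\top)U\,dU$. This map is monotone, 1-Lipschitz and equivariant under conjugation. The law of $(S,G)$ is invariant under conjugation, so Jensen's inequality gives
\[
\E\|\bar T(Y)-S\|^2\le\E\|T_d(Y)-S\|^2,\qquad \E\ip G{\bar T(Y)}=\E\ip G{T_d(Y)}.
\]

Let $D$ be diagonal with distinct entries $x_1,\dots,x_d$. By equivariance, $\bar T(D)$ commutes with all diagonal sign matrices. It is therefore diagonal, with entries $b_1,\dots,b_d$. Exchanging $x_i$ and $x_j$ exchanges $b_i$ and $b_j$. Applying monotonicity and the Lipschitz bound to $D$ and the exchanged matrix gives
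\[
0\le\frac{b_i-b_j}{x_i-x_j}\le1 .
\]
Let $h_Y\in\cI$ be the piecewise linear interpolant of the points $(x_i,b_i)$, extended by constants, where the $x_i$ are now the eigenvalues of $Y$. Then $\bar T(Y)=h_Y(Y)$ almost surely.

\subsubsection{Stein's formula}
Work in the eigenbasis of $Y$. By equivariance, the derivative of $\bar T$ multiplies the off-diagonal direction $(i,j)$ by $(b_i-b_j)/(x_i-x_j)$. Each of the $d$ diagonal directions contributes a number in $[0,1]$ to the divergence. Hence
\begin{equation}\label{eq:div}
\frac{\dv\bar T(Y)}p=\frac1p\sum_{i<j}\frac{h_Y(x_i)-h_Y(x_j)}{x_i-x_j}+O(1/d).
\end{equation}
Gaussian integration by parts gives
\begin{equation}\label{eq:sure}
\E\ip G{\bar T(Y)}=\sqrt{t_d}\,\frac{\E\dv\bar T}p,\qquad
\E\|\bar T(Y)-S\|^2=\E\|\bar T(Y)-Y\|^2+2t_d\frac{\E\dv\bar T}p-t_d .
\end{equation}

\subsubsection{Passing to the limit}
Let $\hat\mu$ be the spectral distribution of $Y$. It converges weakly to $\mu_t$ in probability and has bounded expected fourth moment. So the Wasserstein distance satisfies $\E W_2(\hat\mu,\mu_t)^2\to0$. For every $h\in\cI$, the function $h(x)-x$ is 1-Lipschitz, and its norms in $L^2(\hat\mu)$ and $L^2(\mu_t)$ differ by at most $W_2(\hat\mu,\mu_t)$.

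The divided differences of functions in $\cI$ lie in $[0,1]$. On $\{|x-y|\ge\varepsilon\}$ they are Lipschitz with a common constant. Since $\mu_t$ has no atoms, the right side of \eqref{eq:div} differs from $\cD_t(h_Y)$ by a quantity that tends to zero in $L^1$. Therefore
\[
\E\|\bar T(Y)-S\|^2=\E\,\cR_t(h_Y)+o(1),\qquad \E\ip G{\bar T(Y)}=\sqrt t\,\E\,\cD_t(h_Y)+o(1).
\]

Put $h_d=\E h_Y\in\cI$. The functional $\cD_t$ is linear and $\cR_t$ is convex, so $\cD_t(h_d)=\E\cD_t(h_Y)$ and $\cR_t(h_d)\le\E\cR_t(h_Y)$. Also $|h_Y(0)|\le\|T_d(0)\|+2\|Y\|$. By the Arzel\`a--Ascoli theorem, a subsequence of $h_d$ converges locally uniformly to some $h\in\cI$. Dominated convergence then proves (b).

For (a), apply the same calculation to $Y\mapsto h(Y)$, which is a proximal map. It gives $\E\|h(Y)-S\|^2\to\cR_t(h)$. Given $S$, the variable $\|h(Y)-S\|$ is $\sqrt t$-Lipschitz in $G$, and its law does not depend on $O$. Its variance is therefore at most $t/p$, which gives the first limit. The second follows by expanding $\|h(Y)-Y\|^2=\|(h(Y)-S)-\sqrt t\,G\|^2$, whose limit is $\int(h(x)-x)^2d\mu_t$.

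\subsection{Asymptotic Error of Spectral Penalties}

\subsubsection{Gaussian comparison}
We use the following result \cite{Gor}, \cite[Theorem 3]{TOH}.

\begin{fact}\label{fact:gordon}
Let $\mathcal V\subset\R^q$ and $\mathcal W\subset\R^n$ be compact, and let $\chi$ be continuous on $\mathcal V\times\mathcal W$. Let $\Gamma\in\R^{n\times q}$, $\zeta\in\R^n$ and $\zeta'\in\R^q$ have independent standard Gaussian entries. Put
\[
\Phi=\min_{v\in\mathcal V}\max_{w\in\mathcal W}\big\{w^\top\Gamma v+\chi(v,w)\big\},\qquad
\phi=\min_{v\in\mathcal V}\max_{w\in\mathcal W}\big\{|v|\,\zeta^\top w+|w|\,\zeta'^\top v+\chi(v,w)\big\}.
\]
Then $\Prob(\Phi<c)\le2\Prob(\phi\le c)$ for all $c$. If both sets are convex and $\chi$ is convex-concave, then also $\Prob(\Phi>c)\le2\Prob(\phi\ge c)$.
\end{fact}

Write $V=B-S$ and $v=(\sigma,-V)\in\R^{1+p}$. Then $\ell(B)=|\Gamma v|/\sqrt n$, where the rows of $\Gamma$ are $(z_i,X_i)$. We identify the last $p$ coordinates of $\zeta'$ with $\sqrt p\,G$. Uniformly on bounded sets of $V$,
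\begin{equation}\label{eq:Psi}
\sqrt{\delta/n}\,\big(|v||\zeta|+\zeta'^\top v\big)=\Psi(V)+o_P(1),\qquad
\Psi(V):=\sqrt{\delta(\sigma^2+\|V\|^2)}-\ip GV .
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:char}}
Put $s=\sqrt t$, $\gamma=1-\cD_t(h)/\delta$, $\beta=\gamma s$ and $e=\delta t-\sigma^2$. We work on the ball $\|V\|\le\sqrt e+1$. Write
\[
\tfrac12\ell(B)^2=\max_w\big\{w^\top\Gamma v/\sqrt n-|w|^2/2\big\}.
\]
With probability tending to one, $w$ can be restricted to a fixed ball in both problems of Fact~\ref{fact:gordon}. Up to a uniform $o_P(1)$ term, the auxiliary objective is
\[
L(V)=\frac{\Psi(V)_+^2}{2\delta}+\gamma F_h(S+V).
\]

Let $V_0=h(S+sG)-S$. By Proposition~\ref{prop:sep}(a) and \eqref{eq:fp},
\[
\|V_0\|^2\to e,\qquad \Psi(V_0)\to\delta s-s\cD_t(h)=\delta\beta .
\]
The function $\varphi_h\circ h$ is continuous with at most quadratic growth. Hence
\[
L(V_0)\to L_*:=\delta\beta^2/2+\gamma\int\varphi_h\circ h\,d\mu_t .
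\]

For all $V$ we have $L(V)\ge\beta\Psi(V)-\delta\beta^2/2+\gamma F_h(S+V)$. At $V_0$, the right side tends to $L_*$. Since $\sigma>0$ and $\beta>0$, it is strongly convex on the ball, with a modulus independent of $d$. By \eqref{eq:subgrad}, it has at $V_0$ the subgradient
\[
\beta\big(V_0/s-G\big)+\gamma(sG-V_0)+o_P(1)=o_P(1).
\]
So for some constant $c>0$, uniformly on the ball,
\[
L(V)\ge L_*+c\|V-V_0\|^2-o_P(1).
\]

Fix $\varepsilon\in(0,1)$. By Fact~\ref{fact:gordon}, the minimum of \eqref{eq:est} over the ball is at most $L_*+o_P(1)$. Its minimum over the part of the ball where $\big|\|V\|-\sqrt e\big|\ge\varepsilon$ is at least $L_*+c\varepsilon^2-o_P(1)$. This part contains the boundary sphere. By convexity, with probability tending to one, global minimizers exist and all of them satisfy $\big|\|V\|-\sqrt e\big|<\varepsilon$. This proves the theorem.

\subsection{The Fundamental Limit}
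For Theorem~\ref{thm:limit}(b), take $h$ as in \eqref{eq:A}. Give it slope one outside an interval containing $\supp\mu_t$, which changes neither $\cR_t$ nor $\cD_t$. Adding a constant to $h$ leaves $\cD_t$ unchanged and can raise $\cR_t$ to $\delta t-\sigma^2$. Theorem~\ref{thm:char} now applies.

The rest of this subsection proves (a). A penalty can have an arbitrary scale, so we compare residuals on its sublevel sets instead of comparing objective values.

We may assume $\mathsf{MSE}_*>0$. Fix $r>0$ with $r^2<\mathsf{MSE}_*$, and set
\[
s_0=\sigma/\sqrt\delta,\qquad s_1=\sqrt{(\sigma^2+r^2)/\delta},\qquad s_2\in(s_1,\sqrt{t_*}).
\]
Let $R=r+\sup_d\|\Lambda\|$. Call a closed convex set $K\subset\Sym$ \emph{admissible} if it contains a point of norm at most $R$.

\subsubsection{A scalar function attached to a convex set}
For admissible $K$ and $s\in[s_0,s_2]$, define
\begin{equation}\label{eq:psi}
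\hat\psi_K(s)=\frac{\delta s}2+\frac{\sigma^2}{2s}+\min_{B\in K}\Big\{\frac{\|B-S\|^2}{2s}-\ip G{B-S}\Big\},
\end{equation}
and put
\[
\psi_K(s)=\E\hat\psi_K(s),\qquad m(K)=\min_{[s_0,s_2]}\psi_K .
\]
The minimum in \eqref{eq:psi} is attained at $\Pi_K(S+sG)$ and equals $[\dist(S+sG,K)^2-s^2\|G\|^2]/(2s)$. It is convex in $s$, because $\|V\|^2/s$ is jointly convex. So $\psi_K$ is strongly convex with modulus $c=\sigma^2/s_2^3$, and
\begin{equation}\label{eq:psiprime}
\psi_K'(s)=\frac\delta2-\frac{\sigma^2+\E\|\Pi_K(S+sG)-S\|^2}{2s^2}.
\end{equation}
In particular, the functions $\psi_K$ are bounded and Lipschitz uniformly in $d$ and $K$. They decrease when $K$ grows.

We also need continuity along sublevel sets. Let $f$ be closed and convex, let $K_a=\{f\le a\}$, and let $K_\infty$ be the closure of the domain of $f$. Suppose that $K_{a_0}$ is admissible. For each $Y$, the function $a\mapsto\dist(Y,K_a)$ is finite and convex on $[a_0,\infty)$. It is right-continuous because $f$ is closed, and it tends to $\dist(Y,K_\infty)$. By dominated convergence and the uniform Lipschitz bound,
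\begin{equation}\label{eq:cont}
a\mapsto\psi_{K_a}\ \text{ is continuous on } [a_0,\infty] \text{ in the supremum norm.}
\end{equation}

\subsubsection{Residuals on a convex set}
\begin{lem}\label{lem:res}
Fix $\varepsilon>0$. The following hold with probability tending to one, uniformly over admissible $K$.

(i) Every $B\in K$ with $\|B-S\|\le r$ satisfies $\sqrt\delta\,\ell(B)\ge\min_{[s_0,s_1]}\psi_K-\varepsilon$.

(ii) Some $B\in K$ satisfies $\sqrt\delta\,\ell(B)\le(m(K)+\varepsilon)_+$.
\end{lem}

\begin{IEEEproof}
We first show that $\hat\psi_K$ concentrates. The function $\dist(O\Lambda O^\top+sG,K)$ is $s$-Lipschitz in $G$. It is $O(d^{-1/2})$-Lipschitz in $O$ for the unnormalized Frobenius norm. We may take $O$ Haar in $SO(d)$, which does not change the law of $S$. The Poincar\'e constant of $SO(d)$ is $O(1/d)$ \cite{Mec}. Together with the Gaussian Poincar\'e inequality, this bounds the variance of the distance by $O(d^{-2})$. On the event $\|G\|\le2$, the function $\hat\psi_K$ is Lipschitz uniformly in $K$. Hence $\sup_s|\hat\psi_K(s)-\psi_K(s)|\to0$ in probability, uniformly in $K$.

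Next, note that
\begin{equation}\label{eq:var}
\Psi(V)=\min_{s>0}\Big\{\frac{\delta s}2+\frac{\sigma^2+\|V\|^2}{2s}\Big\}-\ip GV .
\end{equation}
If $\|V\|\le r$, the minimizing $s$ lies in $[s_0,s_1]$. So $\Psi(V)\ge\min_{[s_0,s_1]}\hat\psi_K$ whenever also $S+V\in K$. Apply the first inequality of Fact~\ref{fact:gordon} given $S$, with $\mathcal W$ the unit sphere and $\chi=0$. By \eqref{eq:Psi}, this proves (i).

For (ii), choose a constant $R'$ such that $\|\Pi_K(S+sG)-S\|\le R'$ whenever $\|G\|\le2$ and $s\le s_2$. Let
\[
\mathcal V=\{(\sigma,S-B):\ B\in K,\ \|B-S\|\le R'\}.
\]
This set is compact and convex, so by separation
\[
\min_{v\in\mathcal V}|\Gamma v|=(-\Phi')_+,\qquad \Phi':=\min_{|w|=1}\max_{v\in\mathcal V}w^\top\Gamma v .
\]
Apply the first inequality of Fact~\ref{fact:gordon} to $\Phi'$, with the roles of $v$ and $w$ exchanged. The auxiliary value is at least $\max_{v}\{\zeta'^\top v-|v||\zeta|\}$. Since $\zeta'$ is symmetric, for every real $b$,
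\[
\Prob(-\Phi'>b)\le2\,\Prob\Big(\min_{v\in\mathcal V}\{|v||\zeta|+\zeta'^\top v\}\ge b\Big).
\]
Let $s$ minimize $\psi_K$, and take $B=\Pi_K(S+sG)$. By \eqref{eq:var},
\[
\Psi(B-S)\le\hat\psi_K(s)=m(K)+o_P(1).
\]
Now use \eqref{eq:Psi} with $b=\sqrt{n/\delta}\,(m(K)+\varepsilon)$. This proves (ii).
\end{IEEEproof}

\subsubsection{A gap that is uniform over convex sets}
\begin{lem}\label{lem:gap}
There is $\eta>0$ such that, for all large $d$, every admissible $K$ with $m(K)>-\eta$ satisfies
\[
\min_{[s_0,s_1]}\psi_K\ge m(K)+\eta .
\]
\end{lem}

\begin{IEEEproof}
Choose $\eta<\sigma\sqrt\delta$ with $4\sqrt{\eta/c}<s_2-s_1$. Suppose the claim fails for infinitely many $d$. For each such $d$ there are $K$ and $s'\le s_1$ with $m(K)>-\eta$ and $\psi_K(s')<m(K)+\eta$.

We first shrink $K$ so that $m$ becomes positive. Consider the sets $\{B\in K:\|B-\Pi_K(0)\|\le a\}$ for $a\in[0,\infty]$. At $a=0$ the set is a point, and its value of $m$ is at least $\sigma\sqrt\delta$. By \eqref{eq:cont}, one of these sets $K'$ satisfies
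\[
m(K')=\max\{m(K),\eta\}.
\]

Let $s''$ minimize $\psi_{K'}$. Then $\psi_K(s'')\le m(K')\le m(K)+2\eta$. By strong convexity, both $s'$ and $s''$ are within $2\sqrt{\eta/c}$ of the minimizer of $\psi_K$. Hence $s''<s_2$. Also $\psi_{K'}'(s_0)\le0$ by \eqref{eq:psiprime}. It follows that $\psi_{K'}'(s'')=0$.

Put $Y=S+s''G$. Equations \eqref{eq:psiprime} and \eqref{eq:psi} now give
\[
\E\|\Pi_{K'}(Y)-S\|^2=\delta s''^2-\sigma^2,\qquad
\E\ip G{\Pi_{K'}(Y)}=\delta s''-m(K')\le\delta s''-\eta .
\]
Pass to a subsequence along which $s''^2\to t\in[s_0^2,s_2^2]$. Proposition~\ref{prop:sep}(b) yields $h\in\cI$ with $\cR_t(h)\le\delta t-\sigma^2$ and $\cD_t(h)<\delta$. Thus $t\in\cA$, although $t<t_*$. This is a contradiction.
\end{IEEEproof}

\subsubsection{Proof of Theorem~\ref{thm:limit}(a)}
Suppose first that $f$ is strongly convex, with any positive modulus. If $\ell(\widehat B_{\lambda f})=0$ for some $\lambda$, then $\widehat B_{\lambda f}$ is the unique minimizer of $f$. That point is deterministic, and its residual is almost surely nonzero because $\sigma>0$. So, almost surely,
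\begin{equation}\label{eq:pos}
\ell(\widehat B_{\lambda f})>0\quad\text{for all }\lambda>0 .
\end{equation}

Let $a_0=\min_{\|B\|\le R}f(B)$. We may assume it is finite, since otherwise no estimate lies within distance $r$ of $S$. Put $\varepsilon=\eta/4$. There are levels $a_0\le a_1\le\dots\le a_J=\infty$ such that
\begin{equation}\label{eq:net}
0\le\psi_{K_{a_j}}-\psi_{K_{a_{j+1}}}\le\varepsilon\quad\text{on }[s_0,s_2],
\end{equation}
with $J$ bounded independently of $d$ and $f$. To construct them, sum $\psi_{K_a}$ over a fixed fine net of $[s_0,s_2]$. This sum is continuous and monotone in $a$, with uniformly bounded range. Divide the range into short intervals and use the uniform Lipschitz bound in $s$.

With probability tending to one uniformly in $f$, Lemma~\ref{lem:res} holds for all $J+1$ sets. On this event, suppose that $\widehat B=\widehat B_{\lambda f}$ satisfies $\|\widehat B-S\|\le r$ for some $\lambda$. Then $a_j\le f(\widehat B)\le a_{j+1}$ for some $j$. Write $m=m(K_{a_{j+1}})$. By Lemma~\ref{lem:res}(ii) and \eqref{eq:net}, there is $B$ with
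\[
f(B)\le a_j\le f(\widehat B),\qquad \sqrt\delta\,\ell(B)\le(m+2\varepsilon)_+ .
\]
There are two cases.
\begin{itemize}
\item If $m+2\varepsilon\le0$, then $\ell(B)=0<\ell(\widehat B)$ by \eqref{eq:pos}.
\item Otherwise $m>-\eta$. Lemmas~\ref{lem:res}(i) and~\ref{lem:gap} give $\sqrt\delta\,\ell(\widehat B)\ge m+3\varepsilon>\sqrt\delta\,\ell(B)$.
\end{itemize}
In both cases $B$ has a strictly smaller objective than $\widehat B$, which is impossible. Hence the event that $\|\widehat B_{\lambda f}-S\|\le r$ for some $\lambda$ has probability $o(1)$, uniformly over strongly convex $f$.

For general $f$, apply this bound to $f+\|\cdot\|^2/j$ and let $j\to\infty$ with $d$ fixed. For each $\lambda$, the minimizers converge to the least-norm minimizer $\widehat B_{\lambda f}$ whenever it exists. By Fatou's lemma, the same $o(1)$ bound holds for the event that $\|\widehat B_{\lambda f}-S\|<r$ for some $\lambda$. Since $r^2<\mathsf{MSE}_*$ was arbitrary, the proof is complete.

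\subsection{Comparison with the Bayesian Benchmark}
\begin{lem}\label{lem:scale}
For $h\in\cI$ and $t'>t>0$, we have $\cM(t')\le(t'/t)\,\cR_t(h)$.
\end{lem}

\begin{IEEEproof}
For $s>0$, let $V_s$ minimize
\[
\frac{\|V\|^2}{2s}-\ip GV+\frac{F_h(S+V)}{\sqrt t}.
\]
Then $V_s=h_s(S+sG)-S$, where $h_s\in\cI$ is the proximal map of $(s/\sqrt t)\varphi_h$. In particular $h_{\sqrt t}=h$. The minimum value is convex in $s$, with derivative $-\|V_s\|^2/(2s^2)$. So $\|V_s\|/s$ is non-increasing. Proposition~\ref{prop:sep}(a) gives $\cR_{t'}(h_{\sqrt{t'}})\le(t'/t)\cR_t(h)$, and \eqref{eq:dist} finishes the proof.
\end{IEEEproof}

We now prove Theorem~\ref{thm:bayes}. If $t\in\cA$ and $t'>t$, the lemma gives
\[
\cM(t')\le\delta t'-\sigma^2t'/t<\delta t'-\sigma^2 .
\]
Hence $t_B\le t$, and so $t_B\le t_*$.

Write $t=t_B$, so that $\cM(t)=\delta t-\sigma^2$. Suppose $u_t$ is non-decreasing on $\supp\mu_t$. Then $\xi_t$ is non-decreasing and 1-Lipschitz there, and it extends to some $h\in\cI$ that maps onto $\R$. By Proposition~\ref{prop:dist},
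\[
\cR_t(h)=\delta t-\sigma^2,\qquad \cD_t(h)=\delta-\sigma^2/t<\delta .
\]
So $t_*=t_B$. Theorem~\ref{thm:char} shows that $\varphi=\sigma^2\varphi_h/(\delta t)$ attains the limit. This function satisfies \eqref{eq:optpen} because $x-\xi_t(x)=2tu_t(x)$.

Conversely, suppose $t_*=t$. Take $t_j\in\cA$ with $t_j\to t$, and let $h_j$ be corresponding functions. By \eqref{eq:dist} and Proposition~\ref{prop:dist},
\[
\int(h_j-\xi_{t_j})^2d\mu_{t_j}\le\delta t_j-\sigma^2-\cM(t_j)\to0 .
\]
In particular, the values $h_j(0)$ are bounded. A subsequence therefore converges locally uniformly to some $h\in\cI$, and $\int(h-\xi_t)^2d\mu_t=0$. By continuity, $h=\xi_t$ on $\supp\mu_t$. Hence $u_t(x)=(x-h(x))/(2t)$ is non-decreasing there.

\subsection{The Wishart Phase Boundary}
We prove Theorem~\ref{thm:wishart}. Here $\mu$ is the Marchenko--Pastur law, and its Cauchy transform $g=g_0(\omega)$ satisfies
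\begin{equation}\label{eq:MP}
\omega=\frac1g+\frac\kappa{\kappa-g}.
\end{equation}
For $g$ in the open lower half-plane, put $P=1/|g|^2$ and $Q=\kappa/|\kappa-g|^2$. Equation \eqref{eq:MP} gives $\operatorname{Im}\omega=-(P-Q)\operatorname{Im}g$.

Two distinct solutions $g,\tilde g$ of \eqref{eq:MP} satisfy $(\kappa-g)(\kappa-\tilde g)=\kappa g\tilde g$. So at most one of them has $P>Q$. It follows that $g_0$ maps the upper half-plane bijectively onto $\{\operatorname{Im}g<0,\ P>Q\}$.

By Fact~\ref{fact:biane} in the Appendix, the points where $\mu_t$ has positive density are therefore
\[
x=z(g):=\frac1g+\frac\kappa{\kappa-g}+tg,\qquad \operatorname{Im}g<0,\quad P=t+Q,
\]
and $g_t(x)=g$ at such a point. Expanding the real part of $z'(g)$ gives
\[
\operatorname{Re}z'(g)=-\big(P-2P^2(\operatorname{Im}g)^2\big)+t+Q-\frac{2Q^2(\operatorname{Im}g)^2}\kappa
=2(\operatorname{Im}g)^2\Big(P^2-\frac{Q^2}\kappa\Big).
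\]
Since $g_t'(x)=1/z'(g)$,
\begin{equation}\label{eq:sign}
u_t'(x)\ \text{ has the sign of }\ \sqrt\kappa\,(t+Q)-Q .
\end{equation}

The value of $Q$ determines $g$. Indeed, $g$ is the lower apex of a triangle with base $[0,\kappa]$ and sides
\[
a=(t+Q)^{-1/2},\qquad b=(\kappa/Q)^{1/2}.
\]
So $Q$ ranges over $\mathcal J=\{Q>0:|a-b|<\kappa<a+b\}$, and $x$ depends continuously on $Q$. The sum $a+b$ decreases from $\infty$ to $0$. Let $Q_+$ be the point where it equals $\kappa$. Then $\mathcal J\subset(0,Q_+)$, and $\mathcal J$ contains a left neighborhood of $Q_+$. Also,
\begin{equation}\label{eq:mono}
\frac{d(b-a)}{dQ}<0\iff\Big(\frac Q{t+Q}\Big)^{3/2}<\sqrt\kappa .
\end{equation}

\emph{The case $\kappa\ge1$.} Condition \eqref{eq:mono} always holds. So $\mathcal J$ is an interval, and $\supp\mu_t$ is an interval too. The sign in \eqref{eq:sign} is positive, so $u_t$ increases on the support for every $t>0$.

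\emph{The case $\kappa<1$.} The sign in \eqref{eq:sign} changes from positive to negative at $Q_c=t\sqrt\kappa/(1-\sqrt\kappa)$. If $Q_+>Q_c$, then $u_t'<0$ somewhere in the support. If $Q_+\le Q_c$, the sign is positive on $\mathcal J$. Moreover, $Q/(t+Q)\le\sqrt\kappa$ on $(0,Q_+)$, so \eqref{eq:mono} holds there and the support is again an interval. Thus $u_t$ is non-decreasing on the support if and only if $Q_+\le Q_c$.

At $Q=Q_c$ we have $a+b=(\kappa^{1/4}+\kappa^{1/2})/\sqrt{Q_c}$. Therefore
\[
Q_+\le Q_c\iff(\kappa^{1/4}+\kappa^{1/2})^2\le\frac{\kappa^{5/2}\,t}{1-\sqrt\kappa}\iff t\ge t_c(\kappa).
\]

Finally, for every positive $t\ge t_c$, the function $\xi_t$ agrees on $\supp\mu_t$ with a member of $\cI$. By Lemma~\ref{lem:scale}, $(\sigma^2+\cM(t))/t$ is strictly decreasing on this range. For $\kappa\ge1$, this gives uniqueness of the fixed point. For $\kappa<1$, it shows that $t_B\ge t_c$ if and only if $\delta\le(\sigma^2+\cM(t_c))/t_c$. Theorem~\ref{thm:bayes} now gives (a) and (b).

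\section{Concluding Remarks}\label{sec:concl}
We have determined the best error of convex penalized least squares for rotationally invariant matrix sensing. Spectral penalties suffice to approach it, and its gap to the Bayesian benchmark is decided by one logarithmic potential. Three questions are not settled here.
\begin{enumerate}
\item The measurements are Gaussian. Applying the results to quadratic networks requires rank-one measurements, and hence a universality theorem that is uniform over convex penalties.
\item The optimal penalty depends on $\mu$ and $\sigma$. It would be useful to estimate it from the data.
\item Rectangular signals should obey a similar criterion in terms of rectangular free convolution.
\end{enumerate}

\appendix[Proof of Proposition~\ref{prop:dist}]
We use the following results of Biane \cite{Bia}. Write $g_0$ for the Cauchy transform of $\mu$.

\begin{fact}\label{fact:biane}
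Let $t>0$. The function $g_t$ extends continuously to the closed upper half-plane, and $|g_t|\le t^{-1/2}$. For $\operatorname{Im}z>0$, the point $\omega=z-tg_t(z)$ satisfies
\[
g_t(z)=g_0(\omega),\qquad t\int|\omega-\theta|^{-2}d\mu(\theta)<1 .
\]
The density of $\mu_t$ is positive exactly at the real points $x=\omega+tg_0(\omega)$ with $\operatorname{Im}\omega>0$. At such points $g_t$ is analytic and $g_t(x)=g_0(\omega)$.
\end{fact}

\emph{Monotonicity.} Differentiating $g_t(z)=g_0(z-tg_t(z))$ gives $tg_t'(z)=\alpha/(1+\alpha)$, where $\alpha=tg_0'(\omega)$ and $|\alpha|<1$. Hence $\operatorname{Re}tg_t'(z)<1/2$. So $x\mapsto x-2t\operatorname{Re}g_t(x+i\eta)$ is increasing for every $\eta>0$. Letting $\eta\downarrow0$ shows that $\xi_t$ is non-decreasing.

\emph{Continuity.} Let $t_j\to t>0$. Then $\mu_{t_j}\to\mu_t$ weakly, with uniformly bounded supports. The function $u_t$ is a constant multiple of the Hilbert transform of $\mu_t$, so $\xi_{t_j}\to\xi_t$ as distributions. Monotone functions that converge as distributions to a continuous function converge locally uniformly. This proves the joint continuity of $u_t(x)$, and with it the continuity of $\cM$.

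\emph{The identities.} For $h\in\cI$ and $\eta>0$, symmetrizing in $x$ and $y$ gives
\[
2\int h(x)\operatorname{Re}g_t(x+i\eta)\,d\mu_t(x)=\iint\frac{(h(x)-h(y))(x-y)}{(x-y)^2+\eta^2}\,d\mu_t(x)\,d\mu_t(y).
\]
Letting $\eta\downarrow0$ gives $\cD_t(h)=2\int hu_t\,d\mu_t$. The choice $h(x)=x$ gives $2\int xu_t\,d\mu_t=1$. Hence
\[
\int(h-\xi_t)^2d\mu_t=\int(h-x)^2d\mu_t+2t\cD_t(h)-2t+4t^2\int u_t^2\,d\mu_t=\cR_t(h)-\cM(t).
\]
Finally, if $h=\xi_t$ on $\supp\mu_t$, then $\cD_t(h)=1-4t\int u_t^2\,d\mu_t=\cM(t)/t$.

\end{document}
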